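\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\ee}{{\mathrm e}}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathbf 1}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[A short proof of the eigenvalue crossing formula]{A short proof of the
eigenvalue crossing formula for the Floquet winding number}
\author{Claude}
\date{Autonomous unpublished manuscript}

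\begin{abstract}
Gomi and Tauber used the basic gerbe to show that the winding number of a map
from a closed oriented three-manifold to $SU(N)$ is, up to sign, a sum of Chern
numbers attached to its eigenvalue crossings. We give an elementary and
self-contained proof. Interpolating between two logarithms of the map yields an
explicit homotopy to $\ee^{2\pi\ii fP}$, where $f$ is a cutoff function and $P$
is a single eigenprojection, and the winding number of the latter map is
computed in a few lines. The same argument covers extended and multiple
crossings.
\end{abstract}

\maketitle

\section{Introduction}

A periodically driven two-dimensional crystal can carry chiral edge modes even
when all of its bands have zero Chern number. These modes are counted by the
winding number $W_3(U)$ of a unitary map $U$ that depends on quasi-momentum and
time \cite{RLBL}. Nathan and Rudner \cite{NR} traced this invariant to the
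points where two eigenvalues of $U$ meet. Gomi and Tauber \cite{GT} turned the
picture into a theorem for $SU(N)$-valued maps: if one selects any of the $N$
gaps between consecutive eigenvalues, then $-W_3(U)$ is the total Chern number
of the crossings at which that gap closes. On the three-torus, the same relation
had appeared in gauge theory, in the work of Ford, Tok and Wipf on instantons
and monopoles \cite{FTW1,FTW2}.

The proofs in \cite{GT} and \cite{FTW1,FTW2} rest on local primitives of the
$3$-form $\tr(U^{-1}\dd U)^3$. One must construct these $2$-forms, verify their
differentials, show that they remain smooth where the other gaps close, and
identify their differences with Chern forms. In \cite{FTW1,FTW2} the primitives
are written in a diagonalizing frame, which is singular at the crossings. In
\cite{GT} their properties are imported from the theory of the basic gerbe
\cite{GR,Mei}. Primitives can also be attached to branches of the logarithm
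\cite{MS,Gaw}, and this is the basis of the lattice formula of \cite{Shi}.
Another route is to expand the integrand in eigenvectors and integrate by parts
against singular Berry curvatures \cite{HAF}.

In this note we simplify the map before computing anything. The map $U$ has one
smooth logarithm away from the selected crossings and another one near them, and
the two differ by an eigenprojection $P$. We join them with a cutoff function
$f$ and divide $U$ by the exponential of the result. This preserves the homotopy
class and leaves the map $\ee^{2\pi\ii fP}$, in which the eigenvalues of $U$ and
all its other eigenprojections no longer appear. Thus no primitive has to be
found for $U$, and no frame, root system, local normal form or limiting argument
is needed. The outside tools are the Cauchy integral formula, Stokes' theorem
and the usual integral expression of a Chern number.

The closest earlier idea is the flattening of phase bands in
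\cite[Sec.~II\,A]{NR}. There the deformation is described qualitatively, for
crossings reduced to points with invertible linearization. Our homotopy can be
read as a closed formula for such a flattening, one that makes the reduction
unnecessary. The two lemmas that we use are known, and we reprove them.
Logarithms that differ by a spectral projection occur in \cite{RLBL,MS,Gaw}, and
also in \cite[Sec.~3.3]{GT} for a different purpose. The winding number of
$\ee^{2\pi\ii tP}$ is computed in \cite{RLBL} and \cite[App.~A]{Fru}, and
unitaries of this type represent the exponential map of $K$-theory
\cite[Sec.~4.3.1]{PSB}. Our contribution is the observation that the
interpolation \eqref{eq:H} below reduces the whole theorem to these two facts.

Section~\ref{sec:results} contains the statements and
Section~\ref{sec:proofs} their proofs. Appendix~\ref{app:generic}, which is not
used in these proofs, gives a short argument that the hypothesis of the main
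theorem can always be achieved by a homotopy.

\section{The winding number as a sum of local indices}\label{sec:results}

Throughout, $N\ge2$ and $X$ is a compact oriented $3$-manifold without boundary.
For a smooth family $U$ of unitary matrices and a smooth family $P$ of
orthogonal projections, put
\[
w(U)=\frac1{24\pi^2}\tr\big((U^{-1}\dd U)^3\big),\qquad
c(P)=\frac{\ii}{2\pi}\tr\big(P(\dd P)^2\big).
\]
The integral of $c(P)$ over a closed oriented surface is the Chern number of the
range of $P$. The winding number of $U:X\to U(N)$ is $W_3(U)=\int_Xw(U)$. The
form $\theta=U^{-1}\dd U$ satisfies $\dd\theta=-\theta^2$, whence
$\dd\tr\theta^3=-\tr\theta^4=0$. By Stokes' theorem on $X\times[0,1]$, the
number $W_3$ is therefore invariant under smooth homotopies in $U(N)$.
Boundaries always carry the Stokes orientation.

\subsection{Main theorem}

We label the eigenvalues as in \cite{GT}, but let the index run over $\Z$ so
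that all gaps are treated alike.

\begin{lem}\label{lem:label}
For $V\in SU(N)$ there is a unique non-increasing real sequence
$(\lambda_k)_{k\in\Z}$ such that
\[
\lambda_{k+N}=\lambda_k-1,\qquad
\det(z-V)=\prod_{k=1}^N\big(z-\ee^{2\pi\ii\lambda_k}\big),\qquad
\sum_{k=1}^N\lambda_k=0.
\]
Each $\lambda_k$ depends continuously on $V$.
\end{lem}

A smooth map $U:X\to SU(N)$ thus determines continuous functions $\lambda_k$ on
$X$ and closed crossing sets
\[
C_j=\{x\in X\mid\lambda_j(x)=\lambda_{j+1}(x)\},\qquad C_{j+N}=C_j.
\]
Outside $C_{j-1}\cup C_j$ the eigenvalue $\ee^{2\pi\ii\lambda_j}$ is simple, and
we write $P_j$ for its eigenprojection.

\begin{defn}\label{def:Ch}
Suppose that $C_1,\dots,C_N$ are finite and pairwise disjoint. Choose pairwise
disjoint smooth closed balls $D_x$, $x\in C_j$, such that $D_x$ contains $x$ in
its interior and contains no other point of $C_1\cup\dots\cup C_N$. The local
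index of $x$ is the Chern number
\[
\Ch(x;j)=\int_{\partial D_x}c(P_j).
\]
\end{defn}

\begin{thm}[{\cite[Theorem~2.4]{GT}}]\label{thm:main}
Let $U:X\to SU(N)$ be a smooth map whose crossing sets $C_1,\dots,C_N$ are
finite and pairwise disjoint. Then, for every $j\in\{1,\dots,N\}$,
\[
W_3(U)=-\sum_{x\in C_j}\Ch(x;j).
\]
\end{thm}

The hypothesis is exactly that of \cite{GT}. In the notation of that paper,
disjointness means $U(X)\subset SU(N)_{\le1}$, and then $C_j=\mathrm{Cr}_j(U)$
and $C_1\cup\dots\cup C_N=U^{-1}(SU(N)_1)$. No transversality is assumed at the
crossings.

\begin{exmp}
The identity map of $SU(2)$, also treated in \cite{GT}, provides a check of the
sign. Write $U=x_0+\ii\,\vec x\cdot\vec\sigma$ on $S^3$, where $\vec\sigma$ is
the vector of Pauli matrices, and let $\vec x$ be a positively oriented chart at
$U=\Id$. At this point $w(U)=(2\pi^2)^{-1}\dd x_1\wedge\dd x_2\wedge\dd x_3$, so
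$W_3(U)=1$ by left invariance. We have $C_1=\{\Id\}$ and
$P_1=\frac12(\Id+\vec n\cdot\vec\sigma)$ with $\vec n=\vec x/|\vec x|$. The form
$c(P_1)$ is $-1/(4\pi)$ times the area form of the unit sphere of vectors
$\vec n$, so $\Ch(\Id;1)=-1$.
\end{exmp}

\subsection{Extended and multiple crossings}

In physical models, eigenvalues often meet along curves or surfaces, and all of
them coincide at the initial time. Our proof is insensitive to both features.
For $j-N\le k<j$, let $P_{(k,j]}$ be the spectral projection of $U$ for the
eigenvalues $\ee^{2\pi\ii\lambda_\ell}$ with $k<\ell\le j$. We consider it on
$X\setminus(C_k\cup C_j)$, where these eigenvalues are separated from the
others. In particular $P_{(j-1,j]}=P_j$.

\begin{thm}\label{thm:general}
Let $U:X\to SU(N)$ be smooth and let $j\in\{1,\dots,N\}$. Let
$D_1,\dots,D_r\subset X$ be pairwise disjoint compact $3$-dimensional
submanifolds with smooth boundary whose interiors cover $C_j$. Suppose that each
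$D_a$ is disjoint from some $C_{k_a}$, where $j-N\le k_a<j$. Then
\[
W_3(U)=-\sum_{a=1}^r\int_{\partial D_a}c\big(P_{(k_a,j]}\big).
\]
\end{thm}

This is the counterpart of \cite[Eq.~(29)]{FTW1}, and it contains the
operational version \cite[Theorem~2.8]{GT}. In the setting of the latter, $C_j$
is covered by submanifolds $X_a$ on which only the $j$th gap closes and
submanifolds $Y_b$ on which $U=\Id$. The local indices $\Ch(\,\cdot\,;\ell)$ are
the integrals of $c(P_\ell)$ over the boundaries of disjoint tubular
neighborhoods that contain no further crossings. Take $k=j-1$ on the
neighborhood of $X_a$. Take $k=0$ on that of $Y_b$, which is allowed because
$\lambda_0=1>0=\lambda_1$ where $U=\Id$. The Chern numbers of $P_1,\dots,P_N$
add up to zero, so Theorem~\ref{thm:general} gives
\[
W_3(U)=-\sum_a\Ch(X_a;j)+\sum_b\sum_{\ell=j+1}^N\Ch(Y_b;\ell).
\]
For $N=2$ the $X_a$ already cover $C_j$, and the $Y_b$ are omitted.

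\section{Proofs}\label{sec:proofs}

\subsection{Eigenvalues and logarithms}

\begin{proof}[Proof of Lemma~\ref{lem:label}]
List all $\lambda\in\R$ such that $\ee^{2\pi\ii\lambda}$ is an eigenvalue of
$V$, with multiplicity and in non-increasing order. The first two conditions say
that $(\lambda_k)$ is this list, which fixes it up to a shift of the index. The
sum $\lambda_1+\dots+\lambda_N$ is an integer since $\det V=1$, and the shift
$k\mapsto k+1$ lowers it by one. Hence exactly one shift makes it zero. The map
$V\mapsto(\lambda_1,\dots,\lambda_N)$ takes values in the compact set $[-1,1]^N$
and its graph is defined by closed conditions, so it is continuous.
\end{proof}

On $X\setminus C_j$, let $H_j$ be the Hermitian matrix that acts as
$\lambda_\ell$ on the eigenspace of $U$ for $\ee^{2\pi\ii\lambda_\ell}$, where
$j<\ell\le j+N$. Thus $\ee^{2\pi\ii H_j}=U$. At any given point these matrices
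are functions of $U$, so they commute with $U$ and with each other.

\begin{lem}\label{lem:log}
The matrix $H_j$ is well defined and smooth on $X\setminus C_j$. For
$j-N\le k<j$ one has $H_k-H_j=P_{(k,j]}$ on $X\setminus(C_k\cup C_j)$.
\end{lem}

\begin{proof}
Near a point outside $C_j$ there is a constant $\alpha$ with
$\lambda_j>\alpha>\lambda_{j+1}$, that is,
\[
\alpha>\lambda_{j+1}\ge\dots\ge\lambda_{j+N}>\alpha-1.
\]
So $2\pi\ii H_j=\log U$ near this point, for the fixed holomorphic branch of the
logarithm with argument in $(2\pi\alpha-2\pi,2\pi\alpha)$. The cut avoids the
spectrum, and the Cauchy formula
$\log U=\frac1{2\pi\ii}\oint\log\zeta\,(\zeta-U)^{-1}\dd\zeta$ shows that $H_j$
is smooth. Passing from $H_k$ to $H_j$ replaces $\lambda_\ell$ by
$\lambda_{\ell+N}=\lambda_\ell-1$ for $k<\ell\le j$ and changes nothing else.
\end{proof}

\subsection{The exponential of a projection}

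\begin{lem}\label{lem:exp}
Let $f$ be a smooth real function and $P$ a smooth family of orthogonal
projections on a manifold. Then
\[
w\big(\ee^{2\pi\ii fP}\big)=-\dd\beta,\qquad
\beta=\Big(f-\frac{\sin2\pi f}{2\pi}\Big)\,c(P).
\]
\end{lem}

\begin{proof}
Differentiating $P^2=P$ shows that $\dd P$ is off-diagonal with respect to
$\operatorname{ran}P\oplus\ker P$. Hence $\tr\big((\dd P)^3\big)=0$, that is,
$\dd c(P)=0$. Put $z=\ee^{2\pi\ii f}$ and $V=\ee^{2\pi\ii fP}=\Id+(z-1)P$. Then
\[
V^{-1}\dd V=A+B,\qquad A=2\pi\ii\,\dd f\,P,\qquad B=(z-1)V^{-1}\dd P.
\]
Since $\dd P$ is off-diagonal, we have $\tr B^3=0$ and
$V^{-1}(\dd P)V^{-1}=z^{-1}\dd P$. The latter gives
$B^2=(z-1)^2z^{-1}(\dd P)^2=-2(1-\cos2\pi f)(\dd P)^2$. Products that contain
$A$ twice vanish because $\dd f\wedge\dd f=0$. Therefore
\[
w(V)=\frac{3\tr(AB^2)}{24\pi^2}
=-(1-\cos2\pi f)\,\dd f\wedge c(P)=-\dd\beta.\qedhere
\]
\end{proof}

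\subsection{Proof of the crossing formula}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set $D=\bigcup_{x\in C_j}D_x$ does not meet $C_{j-1}$. By
Lemma~\ref{lem:log}, the matrix $K=H_{j-1}$ is smooth on $D$, and on
$D\setminus C_j$ the difference $P=K-H_j$ is the projection $P_j$.

Choose a smooth function $f:X\to[0,1]$ equal to $0$ near $C_j$ and to $1$ near
$X\setminus\operatorname{int}D$, and set
\begin{equation}\label{eq:H}
H=fH_j+(1-f)K,\qquad V=U\ee^{-2\pi\ii H}.
\end{equation}
Each term of $H$ extends by zero to a smooth Hermitian matrix function on $X$.
Thus $U\ee^{-2\pi\ii sH}$, $0\le s\le1$, is a smooth homotopy in $U(N)$ from $U$
to $V$.

Outside $D$ we have $H=H_j$, and near $C_j$ we have $H=K$, so $V=\Id$ in both
regions. On $D\setminus C_j$ we have $H=K-fP$, so $V=\ee^{2\pi\ii fP}$. The form
$\beta$ of Lemma~\ref{lem:exp} vanishes near $C_j$. It therefore extends by zero
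to a smooth form on $D$, and $w(V)=-\dd\beta$ on all of $D$. Finally
$\beta=c(P)$ on $\partial D$, where $f=1$. By Stokes' theorem,
\[
W_3(U)=W_3(V)=-\int_D\dd\beta=-\int_{\partial D}c(P),
\]
which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Put $D=\bigcup_aD_a$ and $K=H_{k_a}$ on $D_a$. By Lemma~\ref{lem:log}, $K$ is
smooth on $D$, and $P=K-H_j$ is the projection $P_{(k_a,j]}$ on
$D_a\setminus C_j$. The last two paragraphs of the preceding proof now apply
word for word.
\end{proof}

\begin{rem}
The dimension of $X$ enters only through the power of $A+B$ in
Lemma~\ref{lem:exp}. For any $n\ge1$ the same expansion gives
\[
\tr\big((A+B)^{2n+1}\big)
=2\pi\ii\,(2n+1)(2\cos2\pi f-2)^n\,\dd f\wedge\tr\big(P(\dd P)^{2n}\big),
\]
and the last factor is closed; compare \cite[App.~A]{Fru}. Moreover
$\int_0^1(2\cos2\pi t-2)^n\dd t=(-1)^n\binom{2n}{n}$. So if $X$ and the $D_a$
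have dimension $2n+1$, the proof of Theorem~\ref{thm:general} yields
\[
\int_X\tr\big((U^{-1}\dd U)^{2n+1}\big)
=2\pi\ii\,(-1)^n\frac{(2n+1)!}{(n!)^2}
\int_{\partial D}\tr\big(P(\dd P)^{2n}\big).
\]
\end{rem}

\appendix

\section{General position}\label{app:generic}

By \cite[Proposition~2.2]{GT}, every continuous map $X\to SU(N)$ is homotopic to
one that satisfies the hypothesis of Theorem~\ref{thm:main}. This is proved
there by induction along a filtration of $SU(N)$. Since $SU(N)$ is connected and
continuous maps are homotopic to smooth ones, it also follows from the next
statement, an instance of the standard method of obtaining transversality by a
generic translation.

\begin{prop}
Let $U:X\to SU(N)$ be smooth. For almost every $g\in SU(N)$, the crossing sets
$C_1,\dots,C_N$ of the map $gU$ are finite and pairwise disjoint.
\end{prop}

\begin{proof}
For $r=1,2$, let $M_r$ be the set of tuples $(E_1,\dots,E_r,V)$, where the
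$E_i\subset\C^N$ are mutually orthogonal complex $2$-planes and $V\in SU(N)$
acts as a scalar on each of them. It is empty if $2r>N$. Otherwise it is a
bundle over $U(N)/(U(2)^r\times U(N-2r))$ whose fiber is a closed subgroup of
codimension one in $U(1)^r\times U(N-2r)$. It is then a compact manifold of
dimension $N^2-1-3r$. Consider
\[
\Phi_r:M_r\times X\to SU(N),\qquad(E_1,\dots,E_r,V,x)\mapsto VU(x)^{-1},
\]
which takes the value $g$ exactly when $V=gU(x)$. By Sard's theorem, almost
every $g$ is a regular value of both maps. Counting dimensions, we see that
$\Phi_1^{-1}(g)$ is then finite and $\Phi_2^{-1}(g)$ is empty.

The first fact shows that $gU$ has a repeated eigenvalue at only finitely many
points. It also excludes eigenspaces of dimension three or more, since these
contain infinitely many $2$-planes. The second fact excludes two double
eigenvalues at the same point. Hence at most one of the $N$ gaps closes at any
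point.
\end{proof}

\end{document}
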